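\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}

\title{Stability and Rigidity of the Bi-Hamiltonian\\ Separation of Variables for Stationary KdV Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Falqui, Magri, Pedroni and Zubelli proved that the stationary KdV flows are bi-Hamiltonian and that their Poisson pencil separates the variables. We prove separability for every holomorphic Poisson pencil close to theirs, on arbitrarily large balls of the phase space, singular points included. No Lax matrix, Casimir or transversal vector field is assumed. The spectral curve is recovered from the areas of spheres in the symplectic leaves, and it is a complete invariant of the perturbation. We then show that every polynomial pencil with the same leading terms as the KdV pencil is globally isomorphic to the pencil of a Novikov equation.
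\end{abstract}

\section{Introduction}

The subject of this paper is the behaviour of the stationary Korteweg--de Vries (KdV) flows under perturbations of their bi-Hamiltonian structure. These flows have been studied as Hamiltonian systems since \cite{BN}, and their integration on hyperelliptic Jacobians is classical \cite{Mum}. A second Hamiltonian structure was described in \cite{AFW,To}. Falqui, Magri, Pedroni and Zubelli \cite{FMPZ} derived the Poisson pencil from a Lax representation and proved that the pencil yields the variables of separation. Their proof rests on a special vector field $Z$, which they read off the Lax matrix.

Later work has followed two lines. The first enlarges the stock of separable systems. It includes a Boussinesq reduction \cite{FMT}, pencils built from a prescribed separation curve \cite{Bl,Va}, St\"ackel forms of the stationary flows \cite{BSM}, and general separability criteria \cite{FP}. In these works either the pencil is given explicitly, or the existence of $Z$ (or of a distribution replacing it) is a hypothesis. The second line deals with arbitrary pencils, locally. Near a regular point, an odd-dimensional pencil is determined by its Veronese web \cite{GZ91,GZ93,Tu}, and at singular points there is a criterion of nondegeneracy \cite{BI}. Stability of degenerate singularities has been studied for Lagrangian fibrations without a pencil \cite{Ga,Ku}. The singularities of the KdV fibrations figure in the recent problem list \cite{BKM}.

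Our aim is to extend the separability theorem of \cite{FMPZ} from the KdV pencil to a full neighbourhood of it in the space of all holomorphic Poisson pencils, and to classify the pencils in this neighbourhood. The only equations we impose are the Jacobi identities. The conclusion holds on any prescribed ball, whatever singular points and cycles of level sets it contains. We know of no earlier result of this kind.

Three ingredients of the proof have well-known antecedents. Symplectic areas of leaves are standard invariants of Poisson structures (see, e.g., \cite{Mar}). The principle that action variables determine a singular Lagrangian fibration is discussed in \cite{BGK,BMMT}. Our last step is a version of the twistor argument of Gel'fand and Zakharevich \cite{GZ93}. What joins them is the observation that the areas determine the actions, by Liouville's theorem in the parameter of the pencil. The next section states the results and gives the plan of the paper.

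\section{A Preliminary View}
\label{sec:view}

We begin by recalling the pencil of \cite{FMPZ} in convenient coordinates. Fix $g\ge1$ and a polynomial $f(\la)$ of odd degree greater than $g$. Let $X\simeq\C^{2g}$ be the space of pairs
\[
U(\la)=\la^g+\sum_{k<g}u_k\la^k,\qquad V(\la)=\sum_{k<g}v_k\la^k ,
\]
and let $M=X\times\C$, with last coordinate $c$. Put
\begin{equation}\label{H}
H(\la)=\sum_{k=0}^gH_k\la^k=\big[(V^2-f)\bmod U\big]+c\,U .
\end{equation}
Then $H_g=c$, and $f+H=V^2+UW$ for a polynomial $W$. We regard $H$ as a map from $M$ to $B=\C^{g+1}$, and for $b\in B$ we write $b(\la)=\sum b_k\la^k$.

Where the roots $\la_i$ of $U$ are distinct, they form coordinates on $X$ together with $\mu_i=V(\la_i)$. We set
\[
\theta=\sum\mu_i\,d\la_i,\quad \om=d\theta,\quad
\pi_0=\sum\del_{\mu_i}\wedge\del_{\la_i},\quad
\pi_1=\sum\la_i\,\del_{\mu_i}\wedge\del_{\la_i}.
\]
All four are polynomial on $X$. Indeed, $\theta=\sum v_k\,dq_k$ with $(k+1)q_k=\sum_i\la_i^{k+1}$, and $(q,v)$ are global coordinates. The tensor $\pi_0$ is the inverse of $\om$, and $\pi_1$ is obtained by raising the indices of the polynomial form $d\sum\la_i\mu_i\,d\la_i$. Writing $\pi(\beta)=\pi(\beta,\cdot)$, we define the pencil
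\begin{equation}\label{P}
P_\la=P_1-\la P_0,\qquad P_0=\pi_0,\qquad P_1=\pi_1+\del_c\wedge\pi_0(dH_{g-1}).
\end{equation}
It has the Casimir $H(\la)$. We write $P^f$ when the dependence on $f$ matters.

For $f=\la^{2g+1}$ this is, up to a constant factor, the pencil of the system ${\rm KdV}_{2g+1}$ in \cite[Section 8]{FMPZ}. The Lax matrix is $\left[\begin{smallmatrix}-V&U\\ W&V\end{smallmatrix}\right]$, and the flows are the vector fields $P_0\,dH_k$. For instance, for ${\rm KdV}_5$ one finds
\begin{align*}
H_1&=2v_0v_1-u_1v_1^2-u_1^4+3u_0u_1^2-u_0^2+cu_1,\\
H_0&=v_0^2-u_0v_1^2-u_0u_1^3+2u_0^2u_1+cu_0 .
\end{align*}
The other monic polynomials $f$ of degree $2g+1$ give the general Novikov equations, that is, the stationary equations of linear combinations of KdV flows.

The separation of variables comes from the vector field $Z=\del_c$, which has the following property.
\begin{itemize}
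\item[(Z)] It is transversal to the symplectic leaves of $P_0$, and its invariant functions are closed under all the brackets of the pencil.
\end{itemize}
The pencil therefore projects to $\pi_1-\la\pi_0$. The $(\la_i,\mu_i)$ are Darboux--Nijenhuis (DN) coordinates of the projection, and they satisfy the separation relations $\mu_i^2=f(\la_i)+H(\la_i)$.

To describe the neighbouring pencils, we let the curve depend on $b$ in a more general way.

\begin{defi}\label{def:adm}
A holomorphic function $R(\la;b)$ is \emph{admissible} if
\begin{equation}\label{adm}
d_bR(\la;b)=\rho(\la;b)\,\alpha(\la),\qquad \alpha(\la)=\sum_{k=0}^g\alpha_k\la^k,
\end{equation}
where $\rho$ has no zeros and $\alpha_0,\dots,\alpha_g$ is a coframe in the variables $b$, with $\alpha_g=db_g$.
\end{defi}

Thus the level sets of the functions $R(\la;\cdot)$ form a Veronese web. If $R$ is close to $f(\la)+b(\la)$, the conditions
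\begin{equation}\label{G}
V(\la)^2\equiv R(\la;G)\pmod{U},\qquad G_g=c
\end{equation}
define a map $G$ close to $H$. We put
\begin{equation}\label{PR}
P^R_0=\pi_0,\qquad P^R_1=\pi_1+\del_c\wedge\pi_0(G^*\alpha_{g-1}).
\end{equation}
We shall see that this is a Poisson pencil with Casimir $R(\la;G)$, for which $\del_c$ has property (Z). Its separation relations are
\begin{equation}\label{sep}
\mu_i^2=R(\la_i;G_0,\dots,G_{g-1},c),\qquad i=1,\dots,g .
\end{equation}
The main result says that there are no other pencils near $P$.

\begin{theorem}\label{thm:main}
Let $K\subset M$ be an open ball, $\Delta\subset\C$ a disc containing the roots of $U$ at all points of $\overline K$, and $B'\subset B$ a ball containing $H(\overline K)$. For every small $\varepsilon>0$ there are a ball $K'\supset K$ and $\delta>0$ with the following property.

Let $Q_0,Q_1$ be compatible holomorphic Poisson tensors on $K'$ with $|Q_i-P_i|<\delta$. Then there are an admissible function $R$ on $\Delta\times B'$, within $\varepsilon$ of $f(\la)+b(\la)$, and a holomorphic embedding $\Phi:K\to M$, within $\varepsilon$ of the identity, such that
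\[
\Phi_*Q_0=P_0^R,\qquad \Phi_*Q_1=P_1^R .
\]
In particular, $Q$ has a vector field with property {\rm (Z)} on all of $K$, and its Casimirs are separable in DN coordinates.
\end{theorem}

The function $R$ is a complete invariant, up to a change of the variables $b$ (Theorem \ref{thm:seq}). There is also a global statement with no smallness assumption. Give $\la$, $u_k$, $v_k$, $c$ the weights
\begin{equation}\label{wt}
2,\qquad 2g-2k,\qquad 2g+1-2k,\qquad 2g+2 .
\end{equation}
For $f=\la^{2g+1}$ the tensors $P_0$ and $P_1$ are homogeneous, of weights $-2g-3$ and $-2g-1$.

\begin{theorem}\label{thm:poly}
Let $P$ be the pencil of ${\rm KdV}_{2g+1}$, and let $Q_0,Q_1$ be compatible polynomial Poisson tensors on $M$ with $Q_i=P_i+(\mbox{terms of lower weight})$. Then a polynomial automorphism of $M$ carries $Q$ to $P^f$, for a unique
\[
f=\la^{2g+1}+a_{2g}\la^{2g}+\dots+a_{g+1}\la^{g+1}.
\]
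\end{theorem}

Section \ref{sec:seq} sets up a language for perturbations, and Section \ref{sec:model} describes the pencils $P^R$. In Section \ref{sec:curve} we attach a function $R$ to an arbitrary perturbation $Q$. In Section \ref{sec:act} we show that $Q$ and $P^R$ have the same action variables, and we identify their Lagrangian fibrations. The pencils themselves are identified in Section \ref{sec:sep}. Theorem \ref{thm:poly} is proved in Section \ref{sec:poly}.

\section{Perturbations and First Integrals}
\label{sec:seq}

To avoid keeping track of domains and constants, we work with sequences. A \emph{sequence on} a complex manifold $Y$ will mean a sequence $\varphi_n$ of holomorphic functions, tensors or maps, defined on open subsets of $Y$, such that every compact subset of $Y$ lies in the domain of $\varphi_n$ for large $n$ and $\varphi_n$ converges uniformly on it. An identity between sequences is required to hold near each compact set for large $n$. We omit the index and write $\varphi\to\varphi_\infty$. A sequence is \emph{small} if its limit is zero.

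We use the following rules.
\begin{enumerate}
\item[(S1)] Sequences given on the sets of an open cover, and equal on the overlaps, glue together. On a connected manifold, two sequences that agree on a nonempty open set are equal. The first assertion follows by using finitely many sets at a time along an exhaustion, and the second from the identity theorem.
\item[(S2)] The implicit function theorem, Cauchy integrals and the radial homotopy of $\C^m$ take sequences to sequences. A sequence tending to a biholomorphism has an inverse. The time-one flow of a small vector field tends to the identity.
\item[(S3)] A sequence of functions on the complement of an analytic set of codimension at least two extends to a sequence on $Y$.
\item[(S4)] For an open cover of $\C^m$, every additive cocycle of small sequences of functions is the coboundary of small sequences.
\end{enumerate}
For (S3), near a point of the analytic set choose coordinates in which the product of a sphere in $\C^2$ and a closed polydisc misses the set. Hartogs' theorem extends the functions inside, and the maximum principle gives convergence there. For (S4), take a finite, relatively compact refinement of the cover over a large ball. The coboundary map onto the cocycles is a surjection of Fr\'echet spaces, because the first Cousin problem is solvable \cite{Ho}. By the open mapping theorem, null sequences lift to null sequences. One then lets the ball grow slowly with $n$.

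\begin{lem}\label{lem:desc}
Let $h:Y\to Y'$ be a surjective submersion with connected fibres, and let $\tilde h\to h$. A sequence of functions or forms on $Y$ that is locally a pull-back by $\tilde h$ is the pull-back of a unique sequence on $Y'$.
\end{lem}
\begin{proof}
Each $y\in Y$ determines a unique germ of a sequence at $h(y)$. This germ is locally constant as $y$ moves in its fibre, so it depends only on $h(y)$. Now apply (S1).
\end{proof}

In the next lemma $\la$ is a parameter, and $d$ is taken at fixed $\la$.

\begin{lem}\label{lem:int}
Let $\Lambda\subset\PP^1$ be open, and let $(\la,h):Y\to\Lambda\times\C$ be a submersion with connected fibres and a holomorphic section. Suppose that the fibres over a dense set are simply connected. If $\kappa\to dh$ and $\kappa\wedge d\kappa=0$, then $\kappa=u\,d\tilde h$ with $\tilde h\to h$ and $u\to1$.
\end{lem}
\begin{proof}
Local first integrals $\tilde h\to h$ are obtained by integrating $\kappa=0$ along rays in a chart adapted to $h$. Two of them differ by composition with a function of $(\la,\tilde h)$ tending to the identity, so they can be continued along paths in the fibres. Normalize $\tilde h=h$ on the section, and continue it in this way.

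The holonomy along a loop in a fibre is a sequence of maps defined near the corresponding point of $\Lambda\times\C$. The loop can be pushed into a nearby simply connected fibre, near whose image the holonomy is the identity. By (S1) the holonomy is trivial, so $\tilde h$ is single-valued.
\end{proof}

\section{The Separable Pencils}
\label{sec:model}

This section collects what we need about $P$ and $P^R$. Let $\Sigma\subset M$ be the set where $U$, $V$ and $W$ have a common root, and let $M^\circ=M\setminus\Sigma$. For fixed $\la\in\C$, the functions
\begin{equation}\label{xyw}
x=U(\la),\qquad y=V(\la),\qquad w=W(\la),\qquad u_k,\ v_k\quad(1\le k<g)
\end{equation}
are global coordinates on $M$, since $W(\la)-c$ depends only on $(U,V)$. In these coordinates
\begin{equation}\label{quad}
f(\la)+H(\la)=y^2+xw .
\end{equation}

\begin{lem}\label{lem:H}
The algebraic set $\Sigma$ has codimension at least two, and $H:M^\circ\to B$ is a surjective submersion with connected fibres.
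\end{lem}
\begin{proof}
The set $\Sigma$ is the union over $\la$ of the codimension three sets $x=y=w=0$. Next, $\delta H\equiv2V\delta V+W\delta U\pmod U$ and $\delta H_g=\delta c$. Hence $dH$ is onto when $V$ and $W$ generate the unit ideal of $\C[\la]/(U)$, that is, on $M^\circ$.

Fix $b$ and put $r=f+b(\la)$. The fibre of $H$ in $M$ consists of the pairs $(U,V)$ with $U\mid r-V^2$. It is cut out by $g$ equations in $X$, so its components have dimension at least $g$. Consider the part where the roots of $U$ are simple and are not roots of $r$. It is nonempty and lies in $M^\circ$. It is irreducible, being the image of a Zariski open subset of the $g$-th power of the curve $\mu^2=r(\la)$, and this curve is irreducible because $\deg r$ is odd.

The rest of the fibre has dimension less than $g$. Indeed, a root $a$ of $U$ of multiplicity $m$ contributes one parameter if $r(a)\ne0$, since $V\bmod(\la-a)^m$ is then determined up to sign. It contributes at most $m-1$ parameters if $r(a)=0$, since $a$ is then fixed and $V(a)=0$. The fibre is therefore irreducible, and its intersection with $M^\circ$ is connected.
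\end{proof}

From now on an \emph{admissible sequence} is a sequence $R\to f(\la)+b(\la)$ on $\C\times B$ that satisfies (\ref{adm}) with $\rho\to1$ and $\alpha_k\to db_k$. The factors in (\ref{adm}) are unique. Indeed, if $\alpha'=r(\la)\alpha$ is a second choice, then $r(\la)\la^k$ is a polynomial of degree at most $g$ for every $k\le g$. So $r$ is constant, and $r=1$ by the normalization of $\alpha_g$.

The remainder of a holomorphic function modulo $U$ is given by a Cauchy integral, and in the limit (\ref{G}) reads $G=H$. By (S2), equation (\ref{G}) defines a sequence $G\to H$ on $M$, and $P^R\to P$. The pencil $P$ is the case $R=f(\la)+b(\la)$.

\begin{prop}\label{prop:model}
The tensor $P^R_\la$ is Poisson for every $\la$, and $R(\la;G)$ is its Casimir. The symplectic form of its leaves is
\begin{equation}\label{omla}
\om^R_\la=\sum_i\frac{d\mu_i\wedge d\la_i}{\la_i-\la},
\end{equation}
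and $\del_c$ has property {\rm (Z)}.
\end{prop}
\begin{proof}
It suffices to work where the $\la_i$ are distinct and different from $\la$. Differentiating (\ref{sep}) shows that the value of the polynomial $G^*\alpha$ at $\la_i$ is
\[
\beta_i=\frac{2\mu_i\,d\mu_i-\del_\la R(\la_i;G)\,d\la_i}{\rho(\la_i;G)} .
\]
The leading coefficient of $G^*\alpha$ is $dc$, so Lagrange interpolation gives
\begin{equation}\label{lagr}
G^*\alpha(\la)=U(\la)\Big(dc+\sum_i\frac{\beta_i}{U'(\la_i)(\la-\la_i)}\Big).
\end{equation}
Hence $(\la_i,\mu_i,R(\la;G))$ are local coordinates. For $z=\la_i$ or $z=\mu_i$, the corresponding coordinate vector field is
\[
\tilde\del_z=\del_z-\frac{\beta_i(\del_z)}{U'(\la_i)(\la-\la_i)}\,\del_c .
\]
It follows that
\[
\sum_i(\la_i-\la)\,\tilde\del_{\mu_i}\wedge\tilde\del_{\la_i}
=\pi_1-\la\pi_0+\del_c\wedge\pi_0\Big(\sum_i\frac{\beta_i}{U'(\la_i)}\Big).
\]
By (\ref{lagr}), the last sum equals $G^*\alpha_{g-1}$ modulo $dc$, so the right-hand side is $P^R_\la$. All the assertions can be read from the two sides of this identity.
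\end{proof}

In particular the Hamilton--Jacobi equations of the $G_k$ have the common complete integral $\sum_i\int^{\la_i}\sqrt{R(\la;b)}\,d\la$.

We now look at the leaves. Let $\nu$ be the volume form on $M$ with $\nu(\del_c\wedge(-\pi_0)^g)=1$. To any pencil $Q_\la=Q_1-\la Q_0$ we attach the 1-form
\begin{equation}\label{kappa}
\kappa(\la)=\sum_{k=0}^g\kappa_k\la^k,\qquad \kappa(\la)(\xi)=\nu(\xi\wedge Q_\la^g).
\end{equation}
It lies in the kernel of $Q_\la$. It is nonzero exactly where $Q_\la$ has rank $2g$, and there it defines the symplectic foliation. For $P$ we have $\kappa(\la)=dH(\la)$, since the two forms are proportional and both take the value $U(\la)$ on $\del_c$.

By (\ref{quad}), the $2g$-dimensional leaves of $P_\la$ are the products of $\C^{2g-2}$ with the smooth parts of the quadrics $y^2+xw=r$. For $r\ne0$ such a leaf retracts onto the sphere
\[
y=\sqrt r\,\cos\vartheta,\qquad x=\sqrt r\,e^{i\phi}\sin\vartheta,\qquad w=\sqrt r\,e^{-i\phi}\sin\vartheta ,
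\]
on which the other coordinates (\ref{xyw}) vanish. For $r=0$ it has the homotopy type of $\mathbb{RP}^3$. The leaves of $P_0$, which we assign to $\la=\infty$, are copies of $X$.

\begin{lem}\label{lem:area}
The sphere in a leaf of $P^R_\la$ has symplectic area $\pm4\pi i\sqrt{R(\la;G)}$.
\end{lem}
\begin{proof}
Redefine $W$ by $R(\la;G)=V^2+UW$. The new functions (\ref{xyw}) tend to the old ones, so they are coordinates, and the leaves are again quadrics. The form (\ref{omla}) is the differential of
\[
\sum_i\frac{\mu_i\,d\la_i}{\la_i-\la}
=y\,\frac{dx}x+\sum_i\frac{V(\la_i)-V(\la)}{\la_i-\la}\,d\la_i ,
\]
and the last sum is a polynomial 1-form on $X$. The area is therefore $\int dy\wedge dx/x=\pm2\sqrt r\cdot2\pi i$, with $r=R(\la;G)$.
\end{proof}

\section{The Spectral Curve of a Perturbed Pencil}
\label{sec:curve}

Let $Q\to P$ be an arbitrary sequence of Poisson pencils on $M$. Lemma \ref{lem:area} suggests how to find its spectral curve without a Lax matrix.

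We first normalize $Q_0$. Lemma \ref{lem:int}, applied to $\kappa_g\to dc$, gives a Casimir of $Q_0$ that tends to $c$ and equals $c$ on the $c$-axis. Take it as the last coordinate. Then $Q_0$ is a family of symplectic forms on $X$, depending on $c$ and tending to $\om$. Moser's argument, with the radial primitive of the difference, carries these forms to $\om$ by maps tending to the identity. So we may and do assume that
\begin{equation}\label{norm}
Q_0=\pi_0,\qquad\mbox{and hence}\qquad \kappa_g=dc .
\end{equation}
We write $\om^Q_\la$ for the symplectic form on the leaves of $Q_\la$.

\begin{prop}\label{prop:C}
There is a sequence $C(\la)\to f(\la)+H(\la)$ on $\C\times M$ with the following properties.
\begin{enumerate}
\item $\kappa(\la)=u\,dC(\la)$ with $u\to1$, so that $C(\la)$ is a Casimir of $Q_\la$.
\item Where $f+H\ne0$, the sphere in the leaf of $Q_\la$ has area $\pm4\pi i\sqrt{C(\la)}$.
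\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:int} to $h=y^2+xw$ on the complement of $\{x=y=w=0\}$ in $\C\times M$. A section is given by $x=1$, with all other coordinates except $w$ equal to zero. We get $\kappa=\tilde u\,d\tilde h$, and by (S3) the sequences $\tilde h\to h$ and $\tilde u\to1$ extend to $\C\times M$.

In a frame adapted to $Q_\la$ one sees that $\kappa\wedge\om^Q_\la$ is a constant multiple of the contraction of $\nu$ with $Q_\la^{g-1}$. Hence the 3-form $\Omega=d\tilde h\wedge\om^Q_\la$ is a sequence on all of $\C\times M$, including the points where the rank drops.

Restrict to the slice $\C^3$ on which only $x,y,w$ are nonzero, and choose linear coordinates $\xi$ with $h=\xi\cdot\xi$. After translating the critical point of $\tilde h$ to the origin, Taylor's formula gives $\tilde h=h_0(\la)+A\xi\cdot\xi$, with a symmetric matrix $A(\la,\xi)\to I$. Take $A^{1/2}\xi$ as new coordinates, again called $\xi$. Then
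\[
\tilde h=h_0(\la)+\xi\cdot\xi,\qquad \Omega=m(\la,\xi)\,d\xi_1\wedge d\xi_2\wedge d\xi_3 .
\]
The sphere in the leaf $\tilde h-h_0=t$ is $\sqrt t\,S^2$, where $S^2\subset\mathbb R^3$ is the unit sphere. Its area is
\[
a(\la,t)=\frac{\sqrt t}2\int_{S^2}m(\la,\sqrt t\,n)\,d\sigma(n).
\]
The integral is even in $\sqrt t$. Therefore $\varphi(\la,t)=-a^2/(16\pi^2)$ is a sequence on $\C\times\C$, holomorphic also at $t=0$. By Lemma \ref{lem:area} its limit is $t$. The function $C=\varphi(\la,\tilde h-h_0)$ has the required properties.
\end{proof}

Define a map $F\to H$ as follows. Its last component is $F_g=c$, and for $k<g$ the component $F_k$ is the coefficient of $\la^k$ in the Taylor series of $C(\la)-f(\la)$ at $\la=0$.

\begin{prop}\label{prop:R}
There is an admissible sequence $R$ such that $C(\la)=R(\la;F)$. In $M^\circ$ the fibres of $F$ are Lagrangian in the leaves of every member of the pencil, and their tangent spaces are spanned by the vector fields $Q_\la\,dF_k$.
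\end{prop}
\begin{proof}
Since $dC=\kappa/u$ and $dc=\kappa_g$, the $dF_k$ are combinations of the $\kappa_k$. Both families tend to the $dH_k$, so on $M^\circ$ they are independent and have the same span. This span contains $dC(\la)$. Lemmas \ref{lem:desc} and \ref{lem:H} now give a sequence $R\to f(\la)+b(\la)$ on $\C\times B$ with $C=R(\la;F)$.

Pulling back $dC=\kappa/u$ by a local section of $F$ gives a factorization (\ref{adm}). By uniqueness these local factorizations glue, so $R$ is admissible.

The identity $Q_\la\kappa(\la)=0$ gives the Lenard relations $Q_1\kappa_k=Q_0\kappa_{k-1}$, where $\kappa_{-1}=\kappa_{g+1}=0$. As usual they imply $Q_0(\kappa_j,\kappa_k)=Q_1(\kappa_j,\kappa_k)=0$. On $M^\circ$ every member of the pencil has a one-dimensional kernel, contained in the span of the $\kappa_k$. It therefore maps this span onto a $g$-dimensional isotropic space, which is the tangent space of the fibre.
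\end{proof}

The same statements hold for $P^R$ and $G$, since $P^R_\la\,G^*\alpha(\la)=0$. To treat $\la=\infty$ like the other values, apply Lemma \ref{lem:int} to the form $\la^{-g}\alpha(\la)$ on $(\PP^1\setminus0)\times B$. It has a first integral
\begin{equation}\label{e}
e(\la;b)\to\la^{-g}\,b(\la).
\end{equation}
Thus the kernels of the $\alpha(\la)$ form a holomorphic family of foliations of $B$, parametrized by $\PP^1$, with first integrals $R$ and $e$ in the two charts. We call it the \emph{web}. The symplectic foliations of $Q$ and of $P^R$ are its inverse images under $F$ and $G$.

\section{Comparison of the Action Variables}
\label{sec:act}

We now have two pencils, $Q$ and $P^R$, with the same web and the same areas of spheres. In this section we deduce that their Lagrangian fibrations are isomorphic.

Let $\gamma$ be a loop in $H^{-1}(b^0)\cap M^\circ$. For $b$ near $b^0$ there are loops close to $\gamma$ in $F^{-1}(b)$ and in $G^{-1}(b)$. Let $I^F_\gamma(b)$ and $I^G_\gamma(b)$ be the integrals of $\theta$ over them. Since $\theta$ is closed on the fibres, these \emph{actions} are well defined, and they are sequences on a neighbourhood of $b^0$.

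\begin{prop}\label{prop:act}
For every such loop, $I^F_\gamma=I^G_\gamma$.
\end{prop}
\begin{proof}
Fix $\la^0\in\PP^1$. The loop $\gamma$ lies in a $2g$-dimensional leaf $\mathcal L$ of $P_{\la^0}$. The fundamental group of $\mathcal L$ has order at most two, so $2\gamma$ bounds a 2-chain $D$ in $\mathcal L$.

Let $(\la,b)$ be near $(\la^0,b^0)$. The leaves near $D$ are level sets of a submersion, namely $R(\la;F)$ or $e(\la;F)$. So there is a chain close to $D$, with boundary in $F^{-1}(b)$, lying in the leaf of $Q_\la$ that contains this boundary. Let $A^F_D(\la,b)$ be its area for $\om^Q_\la$.

The form $\om^Q_\la$ is closed on the leaf and vanishes on the fibre. By Stokes' theorem, the area does not depend on the choice of the nearby chain. It is also holomorphic in $(\la,b)$. Indeed, by Cartan's formula an antiholomorphic derivative is the integral, along the boundary, of the contraction of $\om^Q_\la$ with a vector tangent to the fibre, and this is zero. Define $A^G_D$ in the same way from $P^R$ and $G$, and put
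\[
E=A^F_D-A^G_D .
\]

The function $E$ does not depend on $D$. Two choices differ by a 2-cycle in $\mathcal L$, and $H_2(\mathcal L;\Q)$ is either zero or generated by the sphere. In the second case, Lemma \ref{lem:area} and Propositions \ref{prop:C} and \ref{prop:R} show that the sphere has area $\pm4\pi i\sqrt{R(\la;b)}$ for both pencils. The signs agree, because the two areas have the same nonzero limit.

Hence the local functions $E$ glue to a sequence on $\PP^1\times B^0$, where $B^0$ is a neighbourhood of $b^0$. Near $\la=\infty$ we have $Q_\la=-\la(\pi_0-Q_1/\la)$, and similarly for $P^R$. Stokes' theorem then gives
\[
E=-\frac2\la\,\big(I^F_\gamma-I^G_\gamma\big)+O(\la^{-2}).
\]
A holomorphic function on $\PP^1$ that vanishes at infinity is zero, and the proposition follows.
\end{proof}

\begin{prop}\label{prop:conj}
There is a sequence $\Phi\to{\rm id}$ on $M$ that preserves $\pi_0$ and satisfies $G\circ\Phi=F$.
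\end{prop}
\begin{proof}
Near a point of $M^\circ$, choose primitives $s$ and $s'$ of $\theta$ along the fibres of $F$ and of $G$, with the same limit. For example, let both vanish on one local transversal to the fibres. Modulo $dc$ we can write
\[
\theta=ds-\sum_{k<g}t_k\,dF_k=ds'-\sum_{k<g}t'_k\,dG_k ,
\qquad
\om=\sum_{k<g}dF_k\wedge dt_k=\sum_{k<g}dG_k\wedge dt'_k .
\]
Thus $(F,t)$ and $(G,t')$ tend to the same system of local coordinates. The equation $(G,t')\circ\Phi=(F,t)$ defines a local solution of the problem.

Adding a function $S(F)$ to $s$ adds $\del S/\del b_k$ to $t_k$. So $\Phi$ depends only on the \emph{class} of the pair $(s,s')$ modulo the changes
\[
(s,s')\mapsto\big(s+S(F),\,s'+S(G)\big).
\]
Any two classes differ locally by the addition of $(S(F),0)$, for a unique small $S$. It is enough to find a global class on $M^\circ$.

Pairs can be continued along paths in the fibres of $H$. After a loop $\gamma$, the primitives have increased by $I^F_\gamma(F)$ and $I^G_\gamma(G)$. By Proposition \ref{prop:act}, the class returns to itself. Since the fibres are connected, a class given on a small product neighbourhood with image $B_j\subset B$ extends to all of $H^{-1}(B_j)\cap M^\circ$.

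Cover $B$ by such sets. By Lemma \ref{lem:desc}, the differences of the classes are small sequences $S_{jk}$ on $B_j\cap B_k$, and they form a cocycle. By (S4) it is the coboundary of small sequences, which we use to correct the classes so that they agree. This gives $\Phi$ on $M^\circ$, and (S3) extends it across $\Sigma$.
\end{proof}

\section{Separability of the Perturbed Pencils}
\label{sec:sep}

It remains to match the second Poisson tensors. We do this by a translation along the fibres, and obtain the following form of the main result.

\begin{theorem}\label{thm:seq}
For every sequence of Poisson pencils $Q\to P$ on $M$, there are an admissible sequence $R$ and a sequence $\Phi\to{\rm id}$ with $\Phi_*Q=P^R$.

Two pencils $P^R$ and $P^{R'}$ are isomorphic by a sequence tending to the identity if and only if $R(\la;b)=R'(\la;\chi(b))$ for a sequence $\chi\to{\rm id}$ on $B$.
\end{theorem}
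\begin{proof}
By (\ref{norm}) and Proposition \ref{prop:conj}, we may assume that $Q_0=P^R_0$ and $F=G$. The two pencils then have the same leaves. We call a vector \emph{vertical} if it is tangent to a fibre of $G$.

The tensor $Q_\la-P^R_\la$ does not depend on $\la$, and it annihilates $G^*\alpha(\la)$ for every $\la$. So it annihilates all the $dG_k$, and each $G_k$ has the same Hamiltonian vector field for $Q_\la$ and for $P^R_\la$. On $M^\circ$ these fields span the vertical vectors, which therefore lie in the kernel of the closed form $\om^Q_\la-\om^R_\la$. By Lemma \ref{lem:desc},
\[
\om^Q_\la-\om^R_\la=G^*\beta ,
\]
where $\beta$ is a small sequence on $\PP^1\times B$ of closed 2-forms along the leaves of the web. Both symplectic forms equal $-\om/\la$ to first order at infinity, so $\beta=O(\la^{-2})$. In the rest of the argument $d$ is taken along the leaves.

The web is straightened by the coordinates $(R,b_1,\dots,b_g)$ for $\la\ne\infty$, and by $(e,b_0,\dots,b_{g-1})$ for $\la\ne0$. The radial homotopy in these coordinates gives small primitives $\eta^0$ and $\eta^\infty$ of $\beta$ on the two charts, with $\eta^\infty=O(\la^{-2})$. It also gives a small function $\phi$ on $\C^*\times B$ with $\eta^0-\eta^\infty=d\phi$. Split its Laurent series in $\la$, at fixed $b$, as
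\[
\phi=\phi^0+\la^{-1}S(b)+\phi^\infty ,
\]
where $\phi^0$ contains the nonnegative powers and $\phi^\infty=O(\la^{-2})$. All three parts are small. Then
\[
\eta=\eta^0-d\phi^0=\eta^\infty+d\phi^\infty+\la^{-1}dS
\]
is a primitive of $\beta$ on $\PP^1\times B$, and $\eta=\la^{-1}dS+O(\la^{-2})$.

Let $\xi$ be the $\pi_0$-Hamiltonian vector field with $\iota_\xi\om=-d(S\circ G)$. It is small and vertical. We claim that
\begin{equation}\label{xi}
\iota_\xi\om^R_\la=G^*\eta .
\end{equation}
Fix a point of $M^\circ$. The difference of the two sides vanishes on vertical vectors, because the fibres are Lagrangian. So it is a linear form on $\ker\alpha(\la)$, holomorphic in $\la\in\PP^1$, and it is $O(\la^{-2})$ by the choice of $\xi$. If $\zeta_0,\dots,\zeta_g$ is the frame dual to the $\alpha_k$, then the vectors $\zeta_{k+1}-\la\zeta_k$, $0\le k<g$, span $\ker\alpha(\la)$. The values of the difference on these vectors are entire functions of $\la$ that are $O(\la^{-1})$. They vanish, which proves (\ref{xi}).

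It follows that
\begin{equation}\label{lie}
L_\xi\,\om^R_\la=G^*\beta .
\end{equation}
The flow of $\xi$ preserves $G$, hence also the leaves and $G^*\beta$. Its time-one map therefore pulls $\om^R_\la$ back to $\om^R_\la+G^*\beta=\om^Q_\la$. So it carries $Q$ to $P^R$ on $M^\circ$, and by continuity on $M$. This proves the first assertion.

Suppose now that $\Phi_*P^R=P^{R'}$ with $\Phi\to{\rm id}$, and let $G'$ be the map attached to $R'$. Areas of spheres are preserved, so $R(\la;G)=R'(\la;G'\circ\Phi)$ by Lemma \ref{lem:area}. The differentials of these Casimirs span the $dG_k$, and also the $d(G'_k\circ\Phi)$. Lemma \ref{lem:desc} gives $G'\circ\Phi=\chi\circ G$ with $\chi\to{\rm id}$, and then $R=R'\circ\chi$.

Conversely, let $R=R'\circ\chi$. The uniqueness argument for (\ref{adm}) shows that $\chi^*\alpha'$ is a multiple of $\alpha$ by a factor independent of $\la$. Hence $\chi_g$ depends only on $b_g$. The map $(U,V,c)\mapsto(U,V,\chi_g(c))$ matches the coordinates $\la_i$, $\mu_i$ and the Casimirs of the two pencils. It is an isomorphism by Proposition \ref{prop:model}.
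\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the statement failed for some $K$, $\Delta$, $B'$ and $\varepsilon$, there would be a counterexample on the ball of radius $n$ with $\delta=1/n$, for every large $n$. These counterexamples form a sequence $Q\to P$, contradicting Theorem \ref{thm:seq}. The last assertion follows from Proposition \ref{prop:model}, with $Z$ the inverse image of $\del_c$ under $\Phi$.
\end{proof}

Let us go back to the example of ${\rm KdV}_5$. For a sequence of numbers $a\to0$, the function
\[
R=\la^5+b(\la)+a\,b(\la)^2
\]
is admissible, with $\alpha=db(\la)$ and $\rho=1+2a\,b(\la)$. Its separation relations are quadratic in the Hamiltonians. For $a\neq0$ the difference $R(\la;b)-R(\la;b')$ has in general degree four in $\la$. By Theorem \ref{thm:seq}, this perturbation cannot be obtained by changing $f$.

More generally, for every $g$ and every sequence $\varphi(\la,r)\to f(\la)+r$ on $\C^2$, the function $R=\varphi(\la,b(\la))$ is admissible. Among these are the functions $\tilde f(\la)+b(\la)$ with $\tilde f\to f$. Two of the latter give isomorphic pencils only if the two functions $\tilde f$ differ by a polynomial of degree at most $g$. Theorem \ref{thm:main} thus applies to infinite-dimensional families of inequivalent pencils.

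\section{Polynomial Perturbations}
\label{sec:poly}

In this section $P$ is the pencil of ${\rm KdV}_{2g+1}$. We prove Theorem \ref{thm:poly} by showing that the previous construction respects the weights (\ref{wt}). We give $b_k$ the weight $4g+2-2k$ of $H_k$.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Introduce a variable $\tau$ of weight one. Multiply each term of $Q_i$ by the power of $\tau$ that gives it the weight of $P_i$, and call the result $Q^\tau_i$. For $\tau\ne0$ this tensor is obtained from $Q_i$ by a weighted dilation and a constant factor. So $Q^\tau$ is a Poisson pencil, with $Q^1=Q$ and $Q^0=P$.

The pencils $Q^{\tau/n}$ form a sequence on $\C\times M$ tending to $P$. The arguments of Sections \ref{sec:curve}--\ref{sec:sep} apply with $\tau$ as a holomorphic parameter, (S4) being used on $\C\times B$. The unit circle acts on $\tau$, $\la$, $M$ and $B$ according to the weights. We claim that $R$ and $\Phi$ can be taken homogeneous. Choices affect them at three places.
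\begin{enumerate}
\item The normalization (\ref{norm}) uses the $c$-axis and the radial homotopy, and both are compatible with the action. After this step $C$, $F$, $R$ and $G$ are canonically defined, hence homogeneous.
\item In Proposition \ref{prop:conj}, the global classes form an affine space over the small sequences on $\C\times B$. Since $\theta$ has weight $2g+3$, an element $z$ of the circle acts on this space by $(s,s')\mapsto z^{-2g-3}(z^*s,z^*s')$. The difference between a class and its transform is small jointly in $z$, as one sees by treating $z\in\C^*$ as one more parameter. So the orbit of a class can be averaged. The average is an invariant class, and the corresponding map is equivariant.
\item In Theorem \ref{thm:seq}, all that is required of the small function $S$ is (\ref{lie}). This is a linear equation with homogeneous data, so $S$ can be replaced by its component of weight $2g+3$.
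\end{enumerate}

Fix a large $n$. Then $R$, $G$ and $\Phi$ are holomorphic near the origin and homogeneous for positive weights, so they are polynomials. The weights of the coordinates of $M$ are distinct, and $\Phi$ is close to the identity. Hence each component of $\Phi$ is a nonzero multiple of the corresponding coordinate, plus a polynomial in $\tau$ and the coordinates of smaller weight. Thus $\Phi$ is a polynomial automorphism for every $\tau$.

The function $R$ has weight $4g+2$, while each $b_k$ has weight at least $2g+2$. Therefore
\[
R=f_\tau(\la)+\sum_{k=0}^gb_k\,r_k(\tau,\la),
\]
where $f_\tau$ has weight $4g+2$ and $r_k$ has weight $2k$. The coefficient of $\la^k$ in $r_k$ is a constant close to one. The coefficient of $\la^{2g+1}$ in $f_\tau$ is a constant, and it equals one because $C=\la^{2g+1}+H(\la)$ at $\tau=0$.

A triangular affine change of $b$ now brings $R$ to the form $f(\la)+b(\la)$, where $f$ is the part of $f_\tau$ of degree greater than $g$. As at the end of the proof of Theorem \ref{thm:seq}, an affine change of $c$ carries $P^R$ to $P^f$. The identity $\Phi_*Q^{\tau/n}=P^R$ is polynomial, so it holds for all $\tau$. Taking $\tau=n$ proves existence.

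For uniqueness, an isomorphism $\Phi$ from $P^f$ to $P^{\hat f}$ maps leaves to leaves, and a generator of their integral second homology to a generator. Lemma \ref{lem:area} gives $f+H=\hat f+\hat H\circ\Phi$, where $\hat H$ is defined by (\ref{H}) with $\hat f$. Comparing the powers of $\la$ greater than $g$, we get $f=\hat f$.
\end{proof}

\section{Final Remarks}

1. The areas of spheres are preserved by the flow of any vector field that preserves $Q_0$ and $Q_1$. In the setting of Theorem \ref{thm:seq}, such a field is therefore tangent to the fibres of $F$. If it is Hamiltonian for $Q_0$, its Hamiltonian is a function of $F$. So the separation of variables applies to all bi-Hamiltonian vector fields of the perturbed pencil.

\medskip\noindent
2. The function $R$ plays here the role that the central invariants of \cite{DLZ} play for dispersive perturbations of pencils of hydrodynamic type. The classification in the present case concerns convergent perturbations, and not formal series in a parameter.

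\medskip\noindent
3. Holomorphy is used through the theorems of Hartogs and Liouville, and we make no claim about perturbations that are only smooth. We have also used that the pencil has corank one. For the stationary Gel'fand--Dickey flows, the quadrics should be replaced by adjoint orbits of $\mathfrak{sl}(p)$, whose spheres have areas proportional to the differences of the eigenvalues. We have not carried out this extension.

\begin{thebibliography}{99}
\bibitem{AFW} M. Antonowicz, A. P. Fordy, S. Wojciechowski, \emph{Integrable stationary flows: Miura maps and bi-Hamiltonian structures}, Phys. Lett. A {\bf 124} (1987), 143--150.
\bibitem{Bl} M. B\l aszak, \emph{Degenerate Poisson pencils on curves: new separability theory}, J. Nonlinear Math. Phys. {\bf 7} (2000); arXiv:nlin/0004002.
\bibitem{BSM} M. B\l aszak, B. M. Szablikowski, K. Marciniak, \emph{St\"ackel representations of stationary KdV systems}, Rep. Math. Phys. {\bf 92} (2023).
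\bibitem{BN} O. I. Bogoyavlenskii, S. P. Novikov, \emph{The relationship between Hamiltonian formalisms of stationary and nonstationary problems}, Funct. Anal. Appl. {\bf 10} (1976), 8--11.
\bibitem{BGK} A. Bolsinov, L. Guglielmi, E. Kudryavtseva, \emph{Symplectic invariants for parabolic orbits and cusp singularities of integrable systems}, Phil. Trans. R. Soc. A {\bf 376} (2018).
\bibitem{BI} A. Bolsinov, A. Izosimov, \emph{Singularities of bi-Hamiltonian systems}, Commun. Math. Phys. {\bf 331} (2014), 507--543.
\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry}, arXiv:2611.39065.
\bibitem{BMMT} A. Bolsinov, V. S. Matveev, E. Miranda, S. Tabachnikov, \emph{Open problems, questions, and challenges in finite-dimensional integrable systems}, arXiv:1804.03737.
\bibitem{DLZ} B. Dubrovin, S.-Q. Liu, Y. Zhang, \emph{On Hamiltonian perturbations of hyperbolic systems of conservation laws I}, Comm. Pure Appl. Math. {\bf 59} (2006), 559--615.
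\bibitem{FMPZ} G. Falqui, F. Magri, M. Pedroni, J. P. Zubelli, \emph{A bi-Hamiltonian theory for stationary KdV flows and their separability}, Regul. Chaotic Dyn. {\bf 5} (2000); arXiv:nlin/0003020.
\bibitem{FMT} G. Falqui, F. Magri, G. Tondo, \emph{Reduction of bihamiltonian systems and separation of variables: an example from the Boussinesq hierarchy}, arXiv:solv-int/9906009.
\bibitem{FP} G. Falqui, M. Pedroni, \emph{Separation of variables for bi-Hamiltonian systems}, Math. Phys. Anal. Geom. {\bf 6} (2003), 139--179.
\bibitem{Ga} M. D. Garay, \emph{Stable moment mappings and singular Lagrangian fibrations}, Q. J. Math. {\bf 56} (2005).
\bibitem{GZ91} I. M. Gel'fand, I. Zakharevich, \emph{Webs, Veronese curves, and bihamiltonian systems}, J. Funct. Anal. {\bf 99} (1991), 150--178.
\bibitem{GZ93} I. M. Gel'fand, I. Zakharevich, \emph{On the local geometry of a bihamiltonian structure}, in: The Gel'fand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.
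\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.
\bibitem{Ku} E. A. Kudryavtseva, \emph{Hidden toric symmetry and structural stability of singularities in integrable systems}, arXiv:2008.01067.
\bibitem{Mar} I. M\u{a}rcu\c{t}, \emph{Deformations of the Lie--Poisson sphere of a compact semisimple Lie algebra}, Compos. Math. {\bf 150} (2014).
\bibitem{Mum} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.
\bibitem{To} G. Tondo, \emph{On the integrability of stationary and restricted flows of the KdV hierarchy}, J. Phys. A {\bf 28} (1995); arXiv:solv-int/9507004.
\bibitem{Tu} F.-J. Turiel, \emph{On the local theory of Veronese webs}, arXiv:1001.3098.
\bibitem{Va} P. Vanhaecke, \emph{Integrable Systems in the Realm of Algebraic Geometry}, 2nd ed., Lecture Notes in Math. 1638, Springer, 2001.
\end{thebibliography}

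\end{document}
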